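\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}

\newcommand{\Sym}{\textnormal{Sym}}
\newcommand{\Rank}{\textnormal{Rank}}
\newcommand{\PairRank}{\textnormal{PairRank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\let\leq=\leqslant
\let\geq=\geqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\title[Groups of block-transitive point-imprimitive designs]{The groups and Delandtsheer--Doyen parameters of block-transitive point-imprimitive $2$-designs}
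\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amarra, Devillers and Praeger proved that the Delandtsheer--Doyen parameters $m,n$ of a block-transitive, point-imprimitive $2$-design bound the ranks of the groups induced on the set of classes and on a single class. We show that, if the block size is large in terms of $m$ and $n$, then each of these two groups is $2$-transitive or affine, and that a pair of groups occurs if and only if it satisfies the divisibility condition behind the bounds. We deduce exactly when the bounds are attained for large block size. We also determine all pairs $(m,n)$ that occur.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{$2$-$(v,k,\lambda)$ design} $\D=(\PP,\B)$ consists of a set $\PP$ of $v$ points and a set $\B$ of $k$-subsets of $\PP$, called blocks, such that any two points lie in exactly $\lambda$ blocks. Let $G$ be a group of automorphisms of $\D$ which is transitive on $\B$, and hence on $\PP$. Suppose that $G$ preserves a partition $\C$ of $\PP$ into $d\geq2$ classes of size $c\geq2$. A pair of points is \emph{inner} if it is contained in a class, and \emph{outer} otherwise. Delandtsheer and Doyen \cite{DD} showed that there are positive integers $m,n$, the \emph{Delandtsheer--Doyen parameters}, such that each block contains $n$ inner pairs and
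\begin{equation}\label{eq:DD}
mc+n=nd+m=\binom k2 .
\end{equation}
Whenever \eqref{eq:DD} holds we put
\[
u=\frac{c-1}{n}=\frac{d-1}{m}=\frac{\binom k2-m-n}{mn}.
\]

Two transitive groups are attached to this situation: the group $H=G_C^C$ induced on a class $C$ by its stabiliser, and the group $K=G^{\C}$ induced on $\C$. For a transitive group $X$, we write $\Rank(X)$ for the number of orbits on ordered pairs, and $\PairRank(X)$ for the number of orbits on $2$-subsets, which we call \emph{pair-orbits}. A pair-orbit $\Delta$ is the edge set of a regular graph, whose valency $u_\Delta$ is a \emph{symmetrised subdegree} of $X$. We say that $X$ is \emph{$u$-divisible} if $u_\Delta/u$ is an integer for every $\Delta$. Extending work of O'Keefe, Penttila and Praeger \cite{OPP}, Amarra, Devillers and Praeger proved the following.

\begin{theorem}\cite[Theorem 1.2, Proposition 3.2]{ADP}\label{thm:ADP}
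The groups $H$ and $K$ are $u$-divisible. Consequently
\[
\frac{\Rank(H)-1}{2}\leq\PairRank(H)\leq n,\qquad \frac{\Rank(K)-1}{2}\leq\PairRank(K)\leq m .
\]
\end{theorem}

They went on to pose these problems \cite[Questions 1--3]{ADP}.

\begin{question}\label{q1}
Which pairs $(m,n)$ arise from some design?
\end{question}

\begin{question}\label{q2}
When are both bounds on the ranks attained, and when are both bounds on the pair-ranks attained? In particular, can the latter happen with $m=1$ for every $n$?
\end{question}

The examples in \cite{ADP} for Question~\ref{q2} are Desarguesian projective planes, designs with $m=n=1$, and a family with $m=1$ that requires $c$ to be a prime power with $c\equiv1\pmod{2n}$ and $k\geq2n$. Jones and Zvonkin \cite{JZ} studied the arithmetic of this family. Existence criteria are known when $G$ is a wreath product of symmetric groups \cite{CP,ADP2}, and further restrictions are known when $\lambda=1$ \cite{DNP}.

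Our main result applies to arbitrary $H$ and $K$. For large blocks it gives a converse to Theorem~\ref{thm:ADP}, and it lowers the bounds $n$ and $m$ to $1$ unless the relevant degree is a prime power.

\begin{theorem}\label{thm:main}
For all positive integers $m,n$ there is an integer $k_0=k_0(m,n)$ with the following property. Let $k\geq k_0$, let $c,d$ be integers satisfying \eqref{eq:DD}, and let $H,K$ be transitive groups of degrees $c,d$.
\begin{enumerate}[(a)]
\item The groups $H$ and $K$ arise as above from a block-transitive $2$-$(cd,k,\lambda)$ design, for some $\lambda$, if and only if both are $u$-divisible. In that case one may take $G=H\wr K$.
\item If they do arise, then each of $H,K$ is $2$-transitive or primitive of affine type. In particular, $\PairRank(H)=1$ unless $c$ is a prime power, and $\PairRank(K)=1$ unless $d$ is a prime power.
\end{enumerate}
\end{theorem}

Part (b) is proved in Section~\ref{sec:groups}, and depends on the classification of the finite simple groups. Part (a) does not. It is proved in Section~\ref{sec:construction}, using a Fourier argument from Section~\ref{sec:balanced} to find a base block. We make no estimate of $k_0$.

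The next two theorems answer Question~\ref{q1} completely, and Question~\ref{q2} for each $k\geq k_0$.

\begin{theorem}\label{thm:pairs}
Positive integers $m,n$ are the Delandtsheer--Doyen parameters of some design if and only if
\begin{equation}\label{eq:squares}
8n+1\text{ is a square modulo }m\quad\text{and}\quad 8m+1\text{ is a square modulo }n.
\end{equation}
Each such pair occurs for infinitely many $k$. The set of these pairs has density zero.
\end{theorem}

For instance, $(1,n)$ and $(n,n)$ always occur, while $(2,3)$ does not.

\begin{theorem}\label{thm:equality}
Let $k\geq k_0(m,n)$, let $c,d$ be integers satisfying \eqref{eq:DD}, and consider block-transitive, point-imprimitive designs with these parameters.
\begin{enumerate}[(a)]
\item There is one with $\Rank(H)=2n+1$ and $\Rank(K)=2m+1$ if and only if $c$ and $d$ are prime powers and $u$ is an integer congruent to $2$ modulo $4$.
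\item There is one with $\PairRank(H)=n$ and $\PairRank(K)=m$ if and only if $u$ is an integer and both of the following hold:
\begin{enumerate}[(i)]
\item $n=1$, or $c$ is a prime power and $cu$ is even;
\item $m=1$, or $d$ is a prime power and $du$ is even.
\end{enumerate}
\end{enumerate}
\end{theorem}

\subsection{Equality and prime values of polynomials}
By Theorem~\ref{thm:equality}, the dependence on prime powers in \cite{ADP} cannot be removed by changing the construction. We can identify the local obstructions to $c$ and $d$ being prime. Write $\ord_p$ for the $p$-adic valuation.

\begin{definition}
We say that $n$ is \emph{good for} $m$ if $8n+1$ is not a perfect square, and there is no odd prime $p$ for which $\ord_p(m)$ is odd and less than $\ord_p(8n+1)$.
\end{definition}

Schinzel's Hypothesis H \cite{SS} is the conjecture that finitely many irreducible integer polynomials with positive leading coefficients are simultaneously prime infinitely often, provided that no prime divides all values of their product.

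\begin{theorem}\label{thm:primes}
Suppose that $(m,n)$ satisfies \eqref{eq:squares}.
\begin{enumerate}[(a)]
\item If both bounds on the ranks are attained for infinitely many $k$, then $n$ is good for $m$, and $m$ is good for $n$.
\item If both bounds on the pair-ranks are attained for infinitely many $k$, then $n$ is $1$ or good for $m$, and $m$ is $1$ or good for $n$.
\item If Hypothesis H is true, then so are the converses of (a) and (b).
\end{enumerate}
\end{theorem}

Part (c) is the only conditional result in this paper. For $m=1$, goodness of $n$ means that $n$ is not a triangular number, which is the irreducibility condition found in \cite{JZ}. So for triangular $n\geq3$, the bounds $\PairRank(K)=m=1$ and $\PairRank(H)=n$ are attained together for only finitely many $k$. We do not decide whether they are attained for every $n$, but Example~\ref{ex:small} supplies the values $n=6,10,15$, the only ones up to $20$ that are missing from \cite{ADP}. Theorems~\ref{thm:pairs}, \ref{thm:equality} and~\ref{thm:primes} are proved in Section~\ref{sec:parameters}.

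\section{Permutation group preliminaries}\label{sec:prelim}

Let $X$ be transitive on a set $\Omega$ of size $v$, and let $\alpha\in\Omega$. The neighbourhood of $\alpha$ in a pair-orbit $\Delta$ is either a self-paired suborbit or a union of two paired suborbits of length $u_\Delta/2$. Also $|\Delta|=vu_\Delta/2$ and $\sum_\Delta u_\Delta=v-1$.

\begin{lemma}\label{lem:basic}
Suppose that $X$ is $u$-divisible and that $v=1+\ell u$.
\begin{enumerate}[(a)]
\item $\PairRank(X)\leq\ell$, with equality if and only if $u_\Delta=u$ for all $\Delta$.
\item The non-trivial subdegrees have a common divisor $w\geq(v-1)/(2\ell)$.
\item If $v>(\ell-1)^2$, then $X$ is primitive.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\sum u_\Delta/u=\ell$. Let $a$ be the numerator of $u$ in lowest terms. Then $a$ divides every $u_\Delta$, and (b) holds with $w=a/\gcd(a,2)$.

Suppose that $X$ preserves a partition into $v_2>1$ classes of size $v_1>1$. Both $v_1-1$ and $v-1$ are sums of symmetrised subdegrees, so $v_1\equiv v_2\equiv1\pmod a$. Hence $1+\ell u\geq(u+1)^2$. This gives $u\leq\ell-2$ and $v\leq(\ell-1)^2$.
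\end{proof}

The next proof uses the standard bound for sets with few distances, as in \cite{DGS}.

\begin{lemma}\label{lem:eigen}
Let $X$ be primitive with $\PairRank(X)\leq r$, and let $A$ be the adjacency matrix of a pair-orbit. Every eigenvalue $\mu$ of $A$ on $\mathbf 1^\perp$ satisfies $\mu^2\leq v^2/(v^{1/r}-1)$.
\end{lemma}

\begin{proof}
Let $V\leq\mathbf1^\perp$ be the real $\mu$-eigenspace, of dimension $f$. For $x\in\Omega$, let $z_x$ be the orthogonal projection to $V$ of the corresponding basis vector. The $z_x$ span $V$ and sum to zero, so they are not all equal. By primitivity they are distinct. They have equal length, so the inner products $\langle z_x,z_y\rangle$ with $x\neq y$ form a set $\Gamma$ of at most $r$ numbers, all less than $|z_x|^2$.

The polynomial $\prod_{\gamma\in\Gamma}(\langle z,z_x\rangle-\gamma)$ on $V$ is non-zero at $z_y$ exactly when $y=x$. These $v$ polynomials are thus linearly independent, and $v\leq\binom{f+r}{r}\leq(f+1)^r$. Finally, $f\mu^2\leq\tr A^2\leq v^2$.
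\end{proof}

For a prime power $q$ and a divisor $s$ of $q-1$, let $A(q,s)$ be the group of maps $x\mapsto ax+b$ of $\F_q$ with $a^s=1$. Its non-trivial suborbits have length $s$. All of them are self-paired if $qs$ is even, and none is self-paired otherwise.

\section{Proof of Theorem~\ref{thm:main}(b)}\label{sec:groups}

We need two known results. The second is proved in \cite{LMT} under the weaker hypothesis that the orbital graphs have bounded diameter.

\begin{theorem}\label{thm:cited}
Consider an infinite family of almost simple primitive groups of bounded permutation rank, and write $L$ for the socle of a member.
\begin{enumerate}[(a)]
\item \textnormal{(Seitz \cite{Sei})} If the socles are of Lie type and have bounded Lie rank, then $L_\alpha$ is parabolic for all but finitely many members.
\item \textnormal{(Liebeck, Macpherson and Tent \cite[Theorem 1.1]{LMT})} If the socles are alternating of degree $\nu$ or classical of dimension $\nu$, where $\nu\to\infty$, then all but finitely many actions are equivalent to one of the following, with $t$ bounded:
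\begin{enumerate}[(i)]
\item $A_\nu$ on $t$-subsets;
\item a classical group on an orbit of $t$-spaces, which are arbitrary in the linear case, and otherwise are totally singular, non-degenerate, or non-singular $1$-spaces of an orthogonal space in characteristic $2$;
\item $\mathrm{PSL}_\nu(q)$ on incident pairs, or on complementary pairs, of subspaces of dimensions $t$ and $\nu-t$;
\item $\mathrm{Sp}_\nu(q)$, with $q$ even, on the quadratic forms of one type that polarise to its alternating form.
\end{enumerate}
\end{enumerate}
\end{theorem}

The use of $p$-parts of subdegrees below is in the spirit of the work on $3/2$-transitive groups in \cite{BGLPS}.

\begin{proposition}\label{prop:gcd}
Let $N$ be a positive integer. Apart from finitely many exceptions, a primitive group of degree $v$ whose non-trivial subdegrees have a common divisor $w\geq(v-1)/N$ is $2$-transitive or of affine type.
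\end{proposition}

\begin{proof}
Suppose that there is an infinite family of exceptions $X$. We pass to infinite subfamilies as needed. Since $w$ divides $v-1$, we have $\gcd(v,w)=1$. Also $\Rank(X)\leq N+1$, and
\begin{equation}\label{eq:jw}
\text{each non-trivial subdegree is }jw\text{ for some }j\leq N,\text{ and is at least }(v-1)/N.
\end{equation}

\emph{Reduction to almost simple groups.} We apply the O'Nan--Scott theorem (see \cite{PS}). Suppose that $X$ preserves a product structure $\Omega=\Gamma^\ell$ with $\ell\geq2$ and $|\Gamma|\geq5$. The points differing from $\alpha$ in exactly one coordinate form a union of suborbits. So $|\Gamma|^\ell-1\leq N\ell(|\Gamma|-1)$, and $v$ is bounded.

Suppose next that $X$ has socle $T^\ell$ and degree $|T|^{\ell-1}$, where $T$ is non-abelian simple and $\ell\geq2$. Let $g$ be an involution in one factor $T$, and let $\alpha$ be a point moved by $g$. The suborbit containing $\alpha^g$ has length at most $|g^X|\leq\ell\,i(T)$, where $i(T)$ is the number of involutions in $T$. By the Frobenius--Schur formula,
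\[
i(T)\leq\sum_{\chi\neq1}\chi(1)\leq|T|/f(T),
\]
where $f(T)$ is the least degree of a non-trivial irreducible character. Thus $|T|^{\ell-2}f(T)\leq2N\ell$. By Jordan's theorem $f(T)\to\infty$ as $|T|\to\infty$, so $v$ is again bounded.

Hence $X$ is almost simple, with socle $L$ say. If $L=A_\nu$, then it acts on $t$-subsets with $t\geq2$ bounded. The subdegree $t(\nu-t)$ then contradicts \eqref{eq:jw}, since $v\geq\binom\nu2$. So $L$ is of Lie type over a field $\F_q$ of characteristic $p$.

\emph{Parabolic actions.} Suppose that $L_\alpha$ is parabolic, corresponding to a set $J$ of simple reflections in the Weyl group $W$. The suborbits of $L$ correspond to the shortest representatives $x$ of the double cosets $W_JxW_J$. The length of such a suborbit has $p$-part $q_x$, the product of the parameters $q_s$ along a reduced word for $x$. Here $q\leq q_s\leq q^3$.

The group $X_\alpha$ permutes the suborbits of $L$ through diagram symmetries, so each suborbit of $X$ is a union of at most six suborbits of $L$, of equal length. By \eqref{eq:jw},
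\begin{equation}\label{eq:ratio}
q_x/q_y\leq6N\quad\text{for all representatives }x,y\neq1.
\end{equation}
Some representative $x$ has length at least $2$. Indeed, if two simple reflections lie outside $J$, we may take their product. If only one does, then only one representative has length $1$, and $L$ is not $2$-transitive. The first letter $s$ of $x$ is itself a representative, so $q\leq q_x/q_s\leq6N$.

Therefore $L$ is classical of dimension $\nu\to\infty$, and Theorem~\ref{thm:cited}(b) applies. Suppose that $L$ is linear and acts on $t$-spaces, so $t\geq2$. At most $q^{\nu+1}$ points meet $\alpha$ in dimension $t-1$, while $v\geq q^{2\nu-4}$, contrary to \eqref{eq:jw}. Otherwise $L$ acts on totally singular $t$-spaces or on incident pairs. Then the points opposite to $\alpha$ form a suborbit of $L$ of length $|O_p(L_\alpha)|$. This is an unbounded power of $p$, while the $q_s$ are bounded, contrary to \eqref{eq:ratio}.

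\emph{Non-parabolic actions.} By Theorem~\ref{thm:cited}(a), $L$ is classical of dimension $\nu\to\infty$, so the action is a non-parabolic one from Theorem~\ref{thm:cited}(b). In each of these $p$ divides $v$, so $p\nmid w$. Every subdegree of $L$ divides a subdegree of $X$, and hence has $p$-part at most $N$ by \eqref{eq:jw}. Choose a second point $\beta$ as follows, taking $t=1$ in the last two cases.
\begin{itemize}
\item If $\alpha$ is a non-degenerate $t$-space, let $\beta$ be an isometric subspace of $\alpha^\perp$.
\item If $\alpha=\{U,U'\}$ is a complementary pair with $\dim U=t$, let $\beta=\{V,V'\}$ be a complementary pair with $\dim V=t$, $V<U'$ and $U<V'$.
\item If $\alpha$ is a non-singular $1$-space and $p=2$, let $\beta$ be a non-singular $1$-space not perpendicular to $\alpha$.
\item If $\alpha$ is a quadratic form $Q$, then $q>2$, since $X$ is not $2$-transitive. Let $\beta=Q+(\,\cdot\,,y)^2$, where $Q(y)$ is non-zero and has absolute trace zero. This form has the same type as $Q$.
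\end{itemize}
In the first two cases, $L_{\alpha\beta}$ is the stabiliser of three direct summands of dimensions $t$, $t$ and $\nu-2t$. In the third, $L_\alpha\cong\mathrm{Sp}_{\nu-2}(q)$ and $L_{\alpha\beta}\cong\Omega^\pm_{\nu-2}(q)$. In the fourth, $L_{\alpha\beta}$ is the stabiliser of $y$ in $L_\alpha=\mathrm O^\pm_\nu(q)$. In every case the order formulae show that $|L_\alpha:L_{\alpha\beta}|$ has $p$-part at least $q^{\nu/2-t-2}$. This is unbounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Theorem~\ref{thm:ADP}, $H$ and $K$ are $u$-divisible, and their degrees $1+nu$ and $1+mu$ tend to infinity with $k$. Apply Lemma~\ref{lem:basic}(b),(c) and Proposition~\ref{prop:gcd} with $N=2\max\{m,n\}$.
\end{proof}

\section{Balanced subsets of edge-coloured complete graphs}\label{sec:balanced}

A base block must contain an exactly prescribed number of pairs from each pair-orbit of $K$. We show that a random choice does this with positive probability. Local limit results for the number of edges in a random induced subgraph appear in \cite{KSSS,BPST}, and the decoupling in Step~2 is a familiar device for quadratic sums (see \cite{CTV,KSSS}). Since we need several colours, and subsets of size about $\sqrt d$, we give a full proof.

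\begin{proposition}\label{prop:balanced}
Fix integers $r\geq2$ and $n\geq0$, and real numbers $\kappa>0$ and $0<\delta\leq1/4$. Let $d$ be sufficiently large in terms of these. Colour the $2$-subsets of a $d$-set $\Omega$ with colours $1,\dots,r$. Suppose that colour $i$ forms a regular graph of valency $p_i(d-1)$, where $p_i\geq\kappa$, whose eigenvalues on $\mathbf1^\perp$ have modulus at most $d^{1-\delta}$.

Let $h$ be an integer with $\kappa\sqrt d\leq h\leq\sqrt d/\kappa$. Put $\omega_a=2$ for $1\leq a\leq n$ and $\omega_a=1$ for $n<a\leq h$, and let $W=\sum_{a<b}\omega_a\omega_b$. If every $p_iW$ is an integer, then there are distinct $x_1,\dots,x_h\in\Omega$ such that
\[
N_i:=\sum_{\substack{a<b\\ \{x_a,x_b\}\text{ has colour }i}}\omega_a\omega_b=p_iW\qquad\text{for }1\leq i\leq r.
\]
\end{proposition}

\begin{proof}
Implied constants depend only on $r,n,\kappa,\delta$. Note that $d\asymp h^2$. Write $e(z)=\exp(2\pi\mathrm iz)$, and put $\gamma=\delta/(r+3)$.

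Choose $x_1,\dots,x_h$ independently and uniformly from $\Omega$. The event $\mathcal E$ that they are distinct has probability at least $\exp(-h^2/d)\gg1$. So if $\E^*$ denotes expectation conditional on $\mathcal E$, then $\E^*Y\ll\E Y$ whenever $Y\geq0$.

Let $\theta\in[-\frac12,\frac12]^{r-1}$, with maximum norm $|\theta|$, and set $\theta_r=0$. If $\{x,y\}$ has colour $i$, put
\[
\theta(x,y)=\theta_i,\qquad g(x,y)=\theta_i-\sum_jp_j\theta_j .
\]
Put $\theta(x,x)=g(x,x)=0$. The symmetric matrix $g$ has zero row sums, entries $O(|\theta|)$, and operator norm $O(d^{1-\delta}|\theta|)$. Define
\[
S_j=\sum_{a<b\leq j}\omega_a\omega_b\,g(x_a,x_b),\qquad\varphi(\theta)=\E^*e(S_h).
\]
On $\mathcal E$ we have $S_h=\sum_{i<r}\theta_i(N_i-p_iW)$ and $\sum_i N_i=W$. So $\int\varphi(\theta)\,d\theta$ is the probability, given $\mathcal E$, that $N_i=p_iW$ for all $i$. We show that it is positive.

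\medskip\noindent\emph{Step 1: the region $|\theta|\leq h^{-1+2\gamma}$.}
The quantity $\sigma^2=\E_y\,g(x,y)^2\ll|\theta|^2$ does not depend on $x$. For $n\leq j<h$ put $D(y)=\sum_{a\leq j}\omega_ag(x_a,y)$, so that $S_{j+1}=S_j+D(x_{j+1})$. We claim that
\begin{gather}
\E D(y)^4\ll h^2|\theta|^4\quad\text{for fixed $y$, and for $y=x_b$ with $b\leq j$},\label{eq:m1}\\
\E\Big|\sum_{b\leq j}D(x_b)\Big|\ll h|\theta|,\qquad
\E\big|\E_yD(y)^2-j\sigma^2\big|\ll h^{1-2\delta}|\theta|^2.\label{eq:m2}
\end{gather}
Given $y$, the variable $D(y)$ is a sum of independent terms of mean zero and size $O(|\theta|)$, which proves \eqref{eq:m1}. The first part of \eqref{eq:m2} holds because the variables $g(x_a,x_b)$ with $a<b$ have mean zero and are pairwise uncorrelated. For the second part, let $\Gamma$ be the matrix $g^2/d$. Then
\[
\E_yD(y)^2=(j+3n)\sigma^2+2\sum_{a<b\leq j}\omega_a\omega_b\Gamma(x_a,x_b).
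\]
The variables $\Gamma(x_a,x_b)$ also have mean zero and are pairwise uncorrelated. Each has second moment $d^{-4}\tr g^4\ll d^{-2\delta}|\theta|^4$, and the claim follows.

Given $\mathcal E$ and $x_1,\dots,x_j$, the point $x_{j+1}$ is uniform on the remaining $d-j$ points. So the conditional mean of $e(D(x_{j+1}))-1$ is
\[
\frac1{d-j}\Big(\sum_{y\in\Omega}\big(e(D(y))-1\big)-\sum_{b\leq j}\big(e(D(x_b))-1\big)\Big).
\]
Expand the first sum to second order, using $\sum_yD(y)=0$, and the second sum to first order. By \eqref{eq:m1} and \eqref{eq:m2}, the result is $-2\pi^2j\sigma^2+R_j$, where
\[
\E^*|R_j|\ll h^{1-2\delta}|\theta|^2+h^{3/2}|\theta|^3+\frac{h|\theta|+h^2|\theta|^2}{d}\ll h^{-1-2\delta+6\gamma}.
\]
Each number $1-2\pi^2j\sigma^2$ lies in $[\frac12,1]$, and $S_n=O(|\theta|)$. Induction on $j$ now gives
\[
\varphi(\theta)=\prod_{j=n}^{h-1}(1-2\pi^2j\sigma^2)+O(h^{-2\delta+6\gamma}).
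\]
The product is positive, and is $\gg1$ when $|\theta|\leq1/h$. The error term integrates over our region to $O(h^{1-r-2\gamma})$, by the choice of $\gamma$. Hence
\begin{equation}\label{eq:major}
\operatorname{Re}\int_{|\theta|\leq h^{-1+2\gamma}}\varphi(\theta)\,d\theta\gg h^{1-r}.
\end{equation}

\medskip\noindent\emph{Step 2: decoupling.}
Let $I,J$ be disjoint subsets of $\{n+1,\dots,h\}$ of size $s=\lfloor(h-n)/2\rfloor$. Put $\eta(x,y)=e(\theta(x,y))$ for $x\neq y$, and $\eta(x,x)=0$. When the $x_a$ with $a\notin I\cup J$ are fixed, we can write
\[
\mathbf1_{\mathcal E}\,e(S_h)=f_1(x_I)f_2(x_J)\prod_{a\in I,\,b\in J}\eta(x_a,x_b),\qquad|f_1|,|f_2|\leq1.
\]
Let $x'_I$ be an independent copy of $x_I$. The Cauchy--Schwarz inequality in $x_J$ gives
\begin{equation}\label{eq:dec}
|\varphi(\theta)|^2\ll\E|\psi|^s,\qquad\text{where }\psi=\E_y\prod_{a\in I}\eta(x_a,y)\overline{\eta(x'_a,y)}.
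\end{equation}

Call a sequence $y_1,\dots,y_j$ in $\Omega$ \emph{generic} if, for each sequence of $j$ colours, at least $(\kappa/2)^jd$ points are joined to $y_1,\dots,y_j$ in those colours. Let $A_i$ be the adjacency matrix of colour $i$, and let $U\subseteq\Omega$ with $|U|\gg d$. The vector $A_i\mathbf1_U-p_i(1-1/d)|U|\mathbf1$ has squared norm at most $d^{2-2\delta}|U|$. So all but $O(d^{1-2\delta})$ points have at least $\kappa|U|/2$ neighbours of colour $i$ in $U$. Consequently, appending a random point to a generic sequence of bounded length keeps it generic with probability $1-O(d^{-2\delta})$.

Let $\varepsilon=(\kappa/2)^{16r}$. Suppose that $y_1,y_1',\dots,y_t,y_t'$ is generic, with $t\leq8r$, and let $l_1,\dots,l_t$ be integers. Put
\[
\rho=\E_x\,e\Big(\sum_{j\leq t}l_j\big(\theta(x,y_j)-\theta(x,y'_j)\big)\Big).
\]
A proportion at least $\varepsilon$ of the points $x$ see only colour $r$, and contribute $1$. A proportion at least $\varepsilon$ see colour $i$ at $y_j$ and colour $r$ elsewhere, and contribute $e(l_j\theta_i)$. Therefore
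\begin{equation}\label{eq:rho}
|\rho|\leq1-2\varepsilon+2\varepsilon|\cos\pi l_j\theta_i|\leq1-\varepsilon\sin^2\pi l_j\theta_i\qquad(j\leq t,\ i<r).
\end{equation}
For a generic pair $y,y'$, the same argument bounds $|\E_x\eta(x,y)\overline{\eta(x,y')}|$ by $1-\varepsilon\sin^2\pi|\theta|$. Now
\[
\E|\psi|^s\leq\E|\psi|^2=\E_{y,y'}\big|\E_x\eta(x,y)\overline{\eta(x,y')}\big|^{2s},
\]
and so
\begin{equation}\label{eq:far}
|\varphi(\theta)|^2\ll h^{-4\delta}\qquad\text{if }|\theta|\geq h^{-1/3}.
\end{equation}

\medskip\noindent\emph{Step 3: an integrable bound.}
Put $t=8(r-1)$, and fix an integer $T\geq t+r/\delta$. Fix a constant $\beta>0$ with $\beta h\leq\min\{s/(2T),2\varepsilon s/t\}$ for all large $h$. Let
\[
\Lambda(z)=\exp(-\beta h\sin^2\pi z).
\]
Then $\Lambda(z)=\E\,e(\xi z)$, where $\xi$ is the difference of two independent Poisson variables of mean $\beta h/4$. We have $\E\xi^2\ll h$, and $\xi$ takes any given value with probability at most $\int_0^1\Lambda\ll h^{-1/2}$. With $\xi'$ an independent copy of $\xi$, define
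\[
F(z)=\E\Lambda(\xi z)=\E\,e(\xi\xi'z)\in[0,1].
\]
We claim that, for all $\theta$,
\begin{equation}\label{eq:F}
|\varphi(\theta)|^2\ll\prod_{i<r}F(\theta_i)^8+h^{-4r}.
\end{equation}

Let $Z(y,y')=\sum_{a\in I}\big(\theta(x_a,y)-\theta(x_a,y')-\theta(x'_a,y)+\theta(x'_a,y')\big)$. Then $|\psi|^2$ is the average over $y,y'$ of a quantity equal to $0$ or $\cos2\pi Z(y,y')$. Both values are at most $1-\sin^2\pi Z(y,y')$. By Jensen's inequality,
\[
|\psi|^s\leq\exp\Big(-\frac s2\,\E_{y,y'}\sin^2\pi Z(y,y')\Big)\leq\E_{y_1,y_1',\dots,y_T,y_T'}\prod_{j=1}^T\Lambda\big(Z(y_j,y'_j)\big).
\]
Examine the $T$ pairs $(y_j,y_j')$ in turn. Keep a pair if appending it to those already kept gives a generic sequence, and stop when $t$ pairs have been kept. By Step~2, this procedure fails with probability $O(d^{-2\delta(T-t)})=O(h^{-4r})$. It does not involve $x_I$ or $x_I'$.

If it succeeds, renumber the kept pairs $1,\dots,t$, and bound the other factors by $1$. Write each remaining factor as $\E\,e(\xi_jZ(y_j,y_j'))$, with independent copies $\xi_j$ of $\xi$. Averaging over $x_I$ and $x'_I$ then gives $\E|\rho|^{2s}$, where $\rho$ is as in Step~2 with $l_j=\xi_j$. Choose a map $j\mapsto i(j)$ which takes each value $1,\dots,r-1$ eight times. By \eqref{eq:rho},
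\[
|\rho|^{2s}=\prod_{j\leq t}|\rho|^{2s/t}\leq\prod_{j\leq t}\Lambda(\xi_j\theta_{i(j)}).
\]
Taking expectations and using \eqref{eq:dec} proves \eqref{eq:F}.

\medskip\noindent\emph{Step 4: the region $|\theta|>h^{-1+2\gamma}$.}
We have $\Pr(\xi\xi'=0)\ll h^{-1/2}$ and $\Pr(|\xi\xi'|>h^2)\ll h^{-2}$. For $0<|l|\leq h^2$, the divisor bound gives $\Pr(\xi\xi'=l)\leq h^{-1+o(1)}$. By Parseval's identity,
\[
\int_{-1/2}^{1/2}F(z)^2\,dz=\sum_l\Pr(\xi\xi'=l)^2\leq h^{-1+o(1)}.
\]
Taking fourth roots in \eqref{eq:F}, we obtain
\begin{equation}\label{eq:half}
\int|\varphi(\theta)|^{1/2}\,d\theta\leq h^{1-r+o(1)}.
\end{equation}

Now let $h^{-1+2\gamma}\leq|z|\leq h^{-1/3}$, and put $M=h^{1/2+\gamma}$ and $\zeta=h^{-1/2+\gamma}$. Then $\Pr(|\xi|>M)\ll h^{-2\gamma}$. Also $\Lambda(lz)\leq\exp(-4\beta h^{2\gamma})$ unless $lz$ is within $\zeta$ of an integer. The number of integers $l$ with $|l|\leq M$ for which $lz$ is this close to an integer is $O((M|z|+1)(\zeta/|z|+1))$. Thus
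\[
F(z)\ll h^{-2\gamma}+h^{-1/2}\big(M\zeta+M|z|+\zeta/|z|+1\big)\ll h^{-\gamma}.
\]
Together with \eqref{eq:F} and \eqref{eq:far}, this shows that $|\varphi(\theta)|^2\ll h^{-\gamma}$ whenever $|\theta|>h^{-1+2\gamma}$. By \eqref{eq:half}, the integral of $|\varphi|$ over this region is at most $h^{1-r-\gamma/4+o(1)}$. Comparison with \eqref{eq:major} completes the proof.
\end{proof}

\section{Design construction: Proof of Theorem~\ref{thm:main}(a)}\label{sec:construction}

Suppose that \eqref{eq:DD} holds. Let $H$ and $K$ be $u$-divisible transitive groups on sets $C$ and $\Omega$ of sizes $c$ and $d$. The group $G=H\wr K$ acts on $\PP=C\times\Omega$, preserves the partition into the classes $C\times\{x\}$, and induces the groups $H$ and $K$. It has one orbit of inner pairs for each pair-orbit $\Sigma$ of $H$, and one orbit of outer pairs for each pair-orbit $\Delta$ of $K$. We call $\Sigma$ or $\Delta$ the \emph{type} of such a pair. The following is a case of \cite[Proposition 1.3]{CP}.

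\begin{lemma}\label{lem:criterion}
Let $B$ be a $k$-subset of $\PP$ containing $u_\Sigma/u$ inner pairs of each type $\Sigma$ and $cu_\Delta/u$ outer pairs of each type $\Delta$. Then $(\PP,B^G)$ is a $2$-design with Delandtsheer--Doyen parameters $(m,n)$.
\end{lemma}

\begin{proof}
The $G$-orbits on pairs have sizes $cdu_\Sigma/2$ and $c^2du_\Delta/2$, so $B$ contains a proportion $2/(cdu)$ of each. By double counting, every pair lies in $2|B^G|/(cdu)$ blocks. The number of inner pairs in $B$ is $(c-1)/u=n$, and \eqref{eq:DD} then determines the other parameter to be $m$.
\end{proof}

\begin{construction}\label{con}
Choose $2$-subsets $\pi_1,\dots,\pi_n$ of $C$, not necessarily distinct, with exactly $u_\Sigma/u$ of them in each pair-orbit $\Sigma$ of $H$. Choose $\alpha\in C$. Given $h=k-n\geq n$ distinct elements $x_1,\dots,x_h$ of $\Omega$, put
\[
B=\bigcup_{a\leq n}\big(\pi_a\times\{x_a\}\big)\ \cup\ \{(\alpha,x_a)\mid n<a\leq h\}.
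\]
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Necessity is Theorem~\ref{thm:ADP}. For sufficiency let $k$ be large, so that $d\sim h^2/(2n)$ and in particular $n\leq h\leq d$. The set $B$ of Construction~\ref{con} has size $k$ and contains the required inner pairs. It contains $\binom k2-n=mc$ outer pairs. If $\PairRank(K)=1$, then $u_\Delta=mu$, and any choice of the $x_a$ satisfies Lemma~\ref{lem:criterion}.

Otherwise $2\leq r=\PairRank(K)\leq m$, and $K$ is primitive by Lemma~\ref{lem:basic}. Colour the $2$-subsets of $\Omega$ by their pair-orbits. The colour $\Delta$ has density $p_\Delta=u_\Delta/(mu)\geq1/m$. By Lemma~\ref{lem:eigen}, the eigenvalue hypothesis of Proposition~\ref{prop:balanced} holds with $\delta=1/(4m)$ for large $d$. We may take $\kappa$ to depend only on $m$ and $n$.

In the notation of that proposition, $W=mc$, and $N_\Delta$ is the number of outer pairs of type $\Delta$ in $B$. Moreover $p_\Delta W=cu_\Delta/u$ is an integer. So, for $k$ large in terms of $m$ and $n$, the $x_a$ can be chosen so that Lemma~\ref{lem:criterion} applies.
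\end{proof}

\section{Exploring the parameters: Proofs of Theorems~\ref{thm:pairs}, \ref{thm:equality} and~\ref{thm:primes}}\label{sec:parameters}

Put $y=2k-1$ and $E=8(m+n)+1$. Then \eqref{eq:DD} gives
\begin{equation}\label{eq:y}
y^2-(8n+1)=8mc,\qquad y^2-(8m+1)=8nd,\qquad y^2-E=8mnu.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Necessity follows from \eqref{eq:y}. Conversely, assume \eqref{eq:squares}. Since $E\equiv1\pmod8$, it is a square modulo every power of $2$. If an odd prime $p$ divides both $m$ and $n$, then $E\equiv1\pmod p$, so $E$ is a square modulo every power of $p$. If $p$ divides $m$ but not $n$, then $E\equiv8n+1$ is a square modulo $p^{\ord_p(m)}$, and likewise with $m$ and $n$ interchanged.

Hence $y^2\equiv E\pmod{8mn}$ has arbitrarily large solutions $y$, necessarily odd. Each of them gives integers $k$, $u$, $c=1+nu$ and $d=1+mu$ satisfying \eqref{eq:DD}. The groups $\Sym(c)$ and $\Sym(d)$ are $u$-divisible, and Construction~\ref{con} yields a design.

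For an odd prime $p$, the pairs with $p\mid m$ and $8n+1$ a non-residue modulo $p$ violate \eqref{eq:squares}. They have density $(p-1)/(2p^2)$. These conditions are independent for different primes, and the sum of their densities diverges. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
By Theorem~\ref{thm:main}(a), we may choose the $u$-divisible groups $H$ and $K$ independently. It is therefore enough to consider $H$.

Suppose that $\PairRank(H)=n$. By Lemma~\ref{lem:basic}(a), all symmetrised subdegrees equal $u$, so $u$ is an integer. If $n\geq2$, then $H$ is not $2$-transitive, so it is affine by Theorem~\ref{thm:main}(b), and $c$ is a prime power. The neighbourhood of the zero vector in a pair-orbit is closed under negation, so $u$ is even if $c$ is odd. Conversely, under the conditions in (b), take $H=\Sym(c)$ if $n=1$, and $H=A(c,u)$ otherwise. This proves (b).

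If $\Rank(H)=2n+1$, then $\PairRank(H)=n$ and no non-trivial suborbit is self-paired. So $|H|$ is odd, and hence so is the subdegree $u/2$. As $H$ is not $2$-transitive, $c$ is a prime power. Conversely, under the conditions in (a), $c=1+nu$ is odd, and $A(c,u/2)$ is $u$-divisible of rank $2n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Put $D=8n+1$. For (a) and (b), by Theorem~\ref{thm:equality} and symmetry, it suffices to show the following: if $n$ is not good for $m$, then $c$ is a prime power for only finitely many $k$.

Suppose that $D=z^2$ with $z>0$, and that $c$ is a power of a prime $p$. Then $(y-z)(y+z)=8mc$. The two factors differ by $2z$, so one of them has $p$-part at most $2z$. That factor is at most $16mz$, which bounds $k$.

Suppose instead that $p$ is an odd prime for which $f=\ord_p(m)$ is odd and less than $\ord_p(D)$. By \eqref{eq:y}, $p^f$ divides $y^2$. Hence $p^{f+1}$ divides $y^2$, and $p$ divides $c$. If $c$ is a prime power, then every prime factor of $y^2-D$ divides $2m$. By P\'olya's theorem \cite{Pol}, the greatest prime factor of $y^2-D$ tends to infinity with $y$. So $k$ is again bounded.

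For (c), call $c$ \emph{relevant} if $n$ is good for $m$, and $d$ \emph{relevant} if $m$ is good for $n$. By Theorem~\ref{thm:equality}, it suffices to find infinitely many $k$ for which $u\equiv2\pmod4$ and the relevant numbers are prime. For each prime $p\mid2mn$, we first choose a $p$-adic integer $y$ such that $u$ is a $p$-adic integer and the relevant numbers are $p$-adic units.

If $p=2$, or if $p$ divides both $m$ and $n$, then $E+16mn$ is a $p$-adic square. We take $y$ to be a square root, so that $u=2$ and $c\equiv d\equiv1\pmod p$.

Otherwise we may suppose that $p$ is odd, $f=\ord_p(m)>0$ and $p\nmid n$. By \eqref{eq:squares} there is a $y$ with $\ord_p(y^2-D)\geq f$. For any such $y$, $u$ is integral and $d\equiv1\pmod p$. If $c$ is relevant, we need $\ord_p(y^2-D)=f$ exactly. Let $j=\ord_p(D)$.
\begin{itemize}
\item If $j<f$, then $D$ has a $p$-adic square root $z$, by \eqref{eq:squares}. Take $y=z+p^{f-j/2}$.
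\item If $j=f$, take $y=0$.
\item If $j>f$, then $f$ is even, since $n$ is good for $m$. Take $y=p^{f/2}$.
\end{itemize}

By the Chinese remainder theorem there is a progression $k=k_1+Qt$, with $Q$ a large power of $2mn$, on which $u\equiv2\pmod4$ and the relevant numbers are coprime to $2mn$. On it, $c$ and $d$ are quadratic polynomials in $t$ with integer coefficients. The relevant ones are irreducible over $\mathbb Q$, by \eqref{eq:y} and goodness. For a prime $p\nmid2mn$, choose $t$ with $p\mid k$. Then $mc\equiv-n$ and $nd\equiv-m\pmod p$, so $p\nmid cd$. Thus no prime divides all values of the product of the relevant polynomials, and Hypothesis H applies.
\end{proof}

We end with three small cases. Their parameters appear in \cite[Lemma 5.7]{ADP}, where they are excluded because $k<2n$ (see also the discussion of square values of $c$ in \cite{JZ}). We use triangles as well as pairs, in the manner of cyclotomic difference families \cite{Wil}.

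\begin{example}\label{ex:small}
Let $(n,c,k)$ be $(6,49,11)$, $(10,81,14)$ or $(15,121,17)$, and let $m=1$ and $d=9$. Then \eqref{eq:DD} holds with $u=8$. Take $H=A(c,8)$ and $K=\Sym(9)$, of pair-ranks $n$ and $1$. The pair-orbit of $\{a,b\}\subset\F_c$ is determined by the coset $(a-b)\mu_8$, where $\mu_8$ is the group of eighth roots of unity. By Lemma~\ref{lem:criterion}, we need at most nine subsets of $\F_c$, of total size $k$, whose $2$-subsets represent each of the $n$ cosets exactly once. Note that any three directions in an affine plane are the directions of the sides of some triangle.

For $c=81$, the cosets of $\mu_8=\F_9^*$ are the ten directions of an affine plane over $\F_9$. Use two triangles to cover six of them, and four pairs to cover the rest. This gives six subsets of total size $14$.

For $c=49$ and $c=121$ there is a triangle $T$ whose differences lie in three different cosets of the group of cubes in $\F_c^*$. For $c=49$ take $T=\{0,1,3\}$, since $1^{16},2^{16},3^{16}$ are distinct. For $c=121$, every element of $\F_{11}^*$ is a cube, so we may choose one direction over $\F_{11}$ from each coset. If $\zeta$ is a primitive element, then $\mu_8=\langle\zeta^n\rangle$, and the triangles $\zeta^{3j}T$ with $0\leq j<n/3$ represent each coset of $\mu_8$ once. Adding $k-n$ singletons gives seven subsets of total size $k$.

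So for $n=6,10,15$ there are designs with Delandtsheer--Doyen parameters $(1,n)$, $\PairRank(H)=n$ and $\PairRank(K)=1$. Together with the examples in \cite{ADP}, this covers every $n\leq20$.
\end{example}

\end{document}
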